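\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\pos}{pos}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Random Cones in High Dimensions and the Simplex Method:\\ A Polynomial Bound for Random-Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear programs with $d$ equations and $n$ non-negative variables are considered, in which the data are arbitrary but each column carries an independent random sign. We prove that, for data in general position and $n\ge Cd^5\log(2d)$, the simplex method with the Random-Edge rule needs $O(d^3\log(2d))$ expected pivots. With high probability over the signs, this holds for all starting vertices simultaneously. The bound depends neither on $n$ nor on the data. It follows that the two-phase simplex method with this rule is polynomial on average, in the same range, for programs over Donoho-Tanner random cones with any even distribution that charges no hyperplane. Polynomial bounds are also obtained for discrete distributions, for Cunningham's round-robin rule and for a randomized form of Dantzig's rule. An example shows that order $d^2$ pivots may be necessary. For a particular random start and an unlimited supply of columns, the mean number of pivots is exactly $d+1$.
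\end{abstract}

\section{Introduction}

A linear program in standard form asks whether a vector $b\in\RR^d$ lies in the positive hull of vectors $X_1,\dots,X_n\in\RR^d$ and, if so, how cheaply it can be represented:
\begin{equation}\label{eq:LP}
\text{minimize }\sum_{j=1}^nc_jx_j\qquad\text{subject to}\qquad\sum_{j=1}^nx_jX_j=b,\quad x\ge0 .
\end{equation}
For independent $X_j$ with a common even distribution, $D_{n,d}=\pos(X_1,\dots,X_n)$ is the \textit{Donoho-Tanner random cone}. Many of its characteristics can be computed by fixing the lines $\RR X_j$ and averaging over the signs of the generators \cite{Wendel,CoverEfron}. Their behaviour in high dimensions was determined by Donoho and Tanner \cite{DT}, Hug and Schneider \cite{HS}, and Godland, Kabluchko and Th\"ale \cite{GKT}. As recalled in \cite{GKT}, the subject goes back to the Grassmannian approach of Vershik and Sporyshev \cite{VS83,VS86}, who wanted to estimate the average number of steps of the simplex method. We return to this question for three rules that select the entering column:
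\begin{itemize}
\item[(i)] \textit{Random-Edge} takes a uniformly distributed improving column;
\item[(ii)] \textit{Cunningham's rule} \cite{Cunningham} inspects the columns in a fixed cyclic order and takes each improving column as it meets it;
\item[(iii)] the \textit{randomized Dantzig rule} takes an improving column with probability proportional to the absolute value of its reduced cost.
\end{itemize}

The classical average-case bounds that are polynomial in $d$ concern a different kind of method, namely parametric (shadow vertex) methods. This is so for Borgwardt's theorem \cite{Borgwardt}, for the linear bounds of Haimovich \cite{Haimovich} and Adler \cite{Adler}, for the quadratic bounds in \cite{AKS87,AM,Todd}, and for the smoothed analysis of Spielman and Teng \cite{ST}. For those methods one can tell from a basis alone whether it is visited, so the mean number of steps is a sum of probabilities about cones. No such description is available for (i)--(iii). Programs with many more variables than equations were studied by Smale \cite{Smale}, Vershik and Sporyshev, and Megiddo \cite{Megiddo}. In this regime the results of Blair \cite{Blair} and of Adler, Karp and Shamir \cite{AKS86} cover wider classes of methods, but their bounds are at least exponential in $d$. We refer to \cite{Shamir} for a survey.

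Random-Edge has been analysed on Klee-Minty cubes \cite{GHZ} and for two equations, where the worst case is of order $\log^2n$ \cite{OneLine}. In general it is superpolynomial in the worst case \cite{FHZ}, and Cunningham's rule is exponential \cite{AF}. Having many variables does not help by itself, since one can add columns that are too expensive ever to enter. To our knowledge, no average-case bound polynomial in $d$ was known for any of the three rules in the models considered here.

Our main result, Theorem~\ref{thm:main}, is the following. Fix any data in general position and multiply each column $(X_j,c_j)$ by an independent random sign. Let $T^*$ be the expected number of pivots of Random-Edge from the worst starting vertex, which may be chosen after seeing the signs. There is an absolute constant $C$ such that, for $n\ge Cd^5\log(2d)$,
\[
\bE T^*\le Cd^3\log(2d)\qquad\text{and}\qquad\bP\big[T^*>Cd^3\log(2d)\big]\le e^{-n/(Cd^4)} .
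\]
Up to $n/(Cd^2)$ of the signs may even be prescribed. This lets us treat the usual Phase~I with artificial variables. For independent columns with an even distribution that charges no hyperplane, the complete two-phase method satisfies the following bounds (Theorems~\ref{thm:twophase}, \ref{thm:cunningham} and~\ref{thm:dantzig}).
\begin{center}
\begin{tabular}{lll}
rule & range & expected number of pivots\\ \hline
Random-Edge & $n\ge Cd^5\log(2d)$ & $O(d^3\log(2d))$\\
Cunningham & $n\ge Cd^3\log(2d)$ & $O(d^3\log(2d))$\\
randomized Dantzig, Gaussian columns & $n\ge Cd^6\log^2(2d)$ & $O(d^3\log n)$
\end{tabular}
\end{center}
For Random-Edge we also cover distributions that charge hyperplanes, such as independent $\pm1$ entries. The exponent $3$ in the main result cannot be replaced by a number smaller than $2$, see Theorem~\ref{thm:lower}.

Two limitations should be stated. We do not reach the proportional regime $d/n\to\delta>0$ of \cite{GKT}, which remains open for these rules. Moreover, for $n$ much larger than $d$ a program with random signs is feasible and unbounded with high probability, as in the earlier analyses of this model. What we bound is thus the work needed to solve Phase~I to optimality and then to find an unbounded edge.

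The proof does not try to identify the visited bases. The feasible regions for the $2^n$ sign vectors are the cells of one hyperplane arrangement. If a new sign were drawn whenever a column is inspected, Random-Edge would be a downward random walk on the graph of this arrangement. The graph is a union of lines, each of which has at most $d+1$ vertices and leads to infinity. This forces the walk to escape at a rate of order at least $d^{-2}$, from every vertex. We then show that keeping the signs fixed costs less than this rate gains.

Section~\ref{sec:prelim} describes pivots in terms of the arrangement, and Section~\ref{sec:models} introduces the random programs. The walk with renewed signs is studied in Section~\ref{sec:free}, and the main result is proved in Section~\ref{sec:signs}. Section~\ref{sec:twophase} contains the applications to the two-phase method. The exact formula and the lower bound are given in Section~\ref{sec:exact}.

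\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We put $[n]=\{1,\dots,n\}$ and $(m)_s=m(m-1)\cdots(m-s+1)$. Throughout,
\[
\kappa:=(d+2)^2 .
\]
The letter $C$ stands for a sufficiently large absolute constant, whose value may differ between occurrences. For a matrix $A$ with columns $a_j$, the submatrix with columns in $Z$ is $A_Z$.

\subsection{Bases, lines and pivots}

Let $A\in\RR^{d\times n}$ have rank $d$, and let $c\in\RR^n$ lie outside the row space of $A$; otherwise no pivot is ever made. We assume that $b\in\RR^d$ is \textit{non-degenerate}, meaning that it is not in the span of any $d-1$ columns. This can always be achieved by the lexicographic ratio test, which amounts to replacing $b$ by $b+(\varepsilon,\varepsilon^2,\dots,\varepsilon^d)$ for sufficiently small $\varepsilon>0$. For $\sigma\in\{\pm1\}^n$ consider the program
\begin{equation}\label{eq:LPsigma}
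\text{minimize }\langle c,x\rangle\qquad\text{subject to}\qquad Ax=b,\quad\sigma_jx_j\ge0\ \text{ for all }j\in[n].
\end{equation}
In the variables $\sigma_jx_j$ this is \eqref{eq:LP} with columns $\sigma_j(a_j,c_j)$.

A \textit{basis} is a set $B$ of $d$ indices for which $A_B$ is invertible, and $\cB$ is the set of all bases. The solution $x^B$ of $Ax=b$ supported in $B$ has exactly $d$ non-zero coordinates. The \textit{reduced costs} are
\[
r_j(B)=c_j-\langle\pi,a_j\rangle,\qquad\text{where }A_B^\top\pi=c_B .
\]
None of these objects depends on $\sigma$. The basis $B$ is \textit{feasible} if $\sigma_ix_i^B>0$ for all $i\in B$, and a column $j\notin B$ is \textit{improving} if $\sigma_jr_j(B)<0$.

A \textit{line} is a set $Z$ of $d+1$ indices such that $A_Z$ has rank $d$. The solutions of $Ax=b$ supported in $Z$ form an affine line. The points of this line at which a coordinate in $Z$ vanishes are the points $x^B$ for the bases $B\subset Z$. They are distinct, and there are at most $d+1$ of them.

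We call $Z$ \textit{sloped} if the objective is not constant on this affine line. For $Z=B\cup\{j\}$ this means that $r_j(B)\ne0$. List the bases in a sloped line $Z$ as $B_1,\dots,B_m$ in the order of decreasing objective value, and define
\[
N(B_k,j):=B_{k+1},\qquad\text{where }\{j\}=Z\setminus B_k .
\]
Here $B_{m+1}:=\partial$ is an extra symbol.

\begin{lemma}\label{lem:pivot}
Let $B$ be feasible and let $j$ be improving. Then the pivot with entering column $j$ leads to $N(B,j)$, where $\partial$ means that an unbounded edge is found.
\end{lemma}

\begin{proof}
On the line $B\cup\{j\}$ the objective equals $\langle c,x^B\rangle+r_j(B)x_j$. The pivot moves $x_j$ from $0$ in the direction $\sigma_j$, which is the direction of decreasing objective. It stops when a coordinate in $B$ vanishes for the first time, that is, at the next basis of the line. If there is no such basis, the edge is unbounded.
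\end{proof}

Thus the signs decide whether a column may enter, but not where the pivot leads. We count the step that finds an unbounded edge as a pivot. Since the objective decreases strictly, every run has at most $|\cB|$ pivots.

\subsection{Rules with line weights}

Let $w$ be a function on the lines that is positive on the sloped ones and zero on the others. The \textit{$w$-rule} selects an improving column $j$ with probability proportional to $w(B\cup\{j\})$. Random-Edge is the case $w=1$ on all sloped lines. If $\hat A$ denotes $A$ with the additional row $c$, then
\[
|\det\hat A_{B\cup\{j\}}|=|\det A_B|\cdot|r_j(B)|,
\]
so $w(Z)=|\det\hat A_Z|$ gives the randomized Dantzig rule. Put
\[
D(B):=\sum_{j\notin B}w(B\cup\{j\})>0,\qquad q(B,j):=\frac{w(B\cup\{j\})}{D(B)} .
\]
We realize the $w$-rule as a sequence of \textit{draws}. In one draw, a column $j\notin B$ is chosen with probability $q(B,j)$. If it is improving we pivot, and otherwise we stay at $B$. At an optimal basis the draws continue without effect.

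\section{Two models of random programs}\label{sec:models}

\subsection{The sign-invariant model}

Fix $A,b,c$ and a set $J\subset[n]$. The signs $\sigma_j$ with $j\in J$ are prescribed, and the others are independent and uniform. We also fix a set $\cT\subset\cB$ of \textit{target bases}, at which the method is stopped. For an ordinary run one takes $\cT=\varnothing$.

For a feasible basis $B$, let $T(B)$ be the expected number of pivots of the $w$-rule started at $B$, until it finds an optimal basis, an unbounded edge or a basis in $\cT$. This expectation is taken over the draws only. Our object of study is the random variable
\[
T^*=T^*(\sigma):=\max\{T(B):B\text{ feasible}\},
\]
where the maximum of the empty set is $0$. We say that the data are in \textit{general position} if
\begin{equation}\label{eq:G}
r_j(B)\ne0\qquad\text{for all }B\in\cB\setminus\cT\text{ and all }j\notin B .
\end{equation}

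\subsection{Programs over Donoho-Tanner cones}\label{sec:DT}

Let $(X_j,c_j)$, $j\in[n]$, be independent with a common even distribution $\phi$ on $\RR^{d+1}$. We call $\phi$ \textit{non-singular} if every linear hyperplane has $\phi$-measure zero. Let $b\in\RR^d$ be arbitrary. After changing the signs of some rows we may assume that $b\ge0$, and we use the lexicographic ratio test.

The \textit{two-phase method} for \eqref{eq:LP} first considers the program
\[
\text{minimize }y_1+\dots+y_d\qquad\text{subject to}\qquad\sum_{j=1}^nx_jX_j+y=b,\quad x,y\ge0,
\]
starting from the basis of the artificial variables $y_i$. When it reaches a basis without artificial variables, it continues from this basis with \eqref{eq:LP}.

Since $\phi$ is even, we may multiply the columns $(X_j,c_j)$ by independent uniform signs and condition on everything except these signs. Each phase then becomes an instance of the sign-invariant model. In Phase~I there are $n+d$ columns, $J$ consists of the artificial ones, and $\cT$ is the set of bases without artificial columns. In Phase~II we have $J=\varnothing$ and $\cT=\varnothing$. The starting basis of Phase~II depends on the signs, which does no harm because $T^*$ is a maximum over all starting bases.

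\begin{lemma}\label{lem:generic}
If $\phi$ is non-singular, then \eqref{eq:G} holds almost surely in both phases.
\end{lemma}

\begin{proof}
We have to show that the $d+1$ columns of $\hat A_{B\cup\{j\}}$ are independent. In Phase~II this is clear. In Phase~I they consist of $k\ge1$ vectors $(e_i,1)$ and $d+1-k$ vectors $(X_l,0)$. The span of the former meets $\RR^d\times\{0\}$ in a deterministic subspace of dimension $k-1$. The latter are almost surely independent modulo this subspace.
\end{proof}

\section{Escape bounds for the free walk}\label{sec:free}

The \textit{free walk} is the following Markov chain on $\cB\cup\{\partial\}$. At a basis $B$, draw $j$ with probability $q(B,j)$ together with a new uniform sign $\epsilon$. Move to $N(B,j)$ if $\epsilon r_j(B)<0$, and stay at $B$ otherwise. The walk is stopped at $\partial$. Feasibility plays no role in this definition.

A run of the free walk or of the $w$-rule \textit{survives} $t$ draws if it has not visited $\cT\cup\{\partial\}$ by the end of the $t$-th draw. Let $u_t(B)$ be the probability that the free walk started at $B$ survives $t$ draws.

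\begin{theorem}\label{thm:free}
For all data, all line weights, all $B_0\in\cB$ and all $t\ge0$,
\[
u_t(B_0)\le\bigg(\frac{\sum_{B\in\cB}D(B)}{D(B_0)}\bigg)^{1/2}e^{-t/\kappa}.
\]
\end{theorem}

\begin{proof}
Equip the functions $f:\cB\to\RR$ with the scalar product $\langle f,g\rangle_D=\sum_BD(B)f(B)g(B)$, and extend them by $f(\partial)=0$. The transition operator of the free walk is $P=(I+S)/2$, where
\[
(Sf)(B)=\sum_{j:\,q(B,j)>0}q(B,j)f(N(B,j)).
\]
For a sloped line $Z$, let $f^Z_1,\dots,f^Z_m$ be the values of $f$ at its bases $B_1,\dots,B_m$, where $m=m(Z)\le d+1$. Grouping the pairs $(B,j)$ according to the line $B\cup\{j\}$ gives
\[
\|f\|_D^2=\sum_Zw(Z)\sum_{k=1}^m(f_k^Z)^2,\qquad
\langle f,Sf\rangle_D=\sum_Zw(Z)\sum_{k=1}^{m-1}f^Z_kf^Z_{k+1}.
\]
The same grouping and Jensen's inequality give
\[
\|Sf\|_D^2\le\sum_Zw(Z)\sum_{k=2}^m(f_k^Z)^2\le\|f\|_D^2 .
\]
The adjacency matrix of a path with $m$ vertices has largest eigenvalue $2\cos\frac{\pi}{m+1}$. Applying this on each line, we obtain $\langle f,Sf\rangle_D\le\cos\frac{\pi}{d+2}\,\|f\|_D^2$. Consequently,
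\[
\|Pf\|_D^2\le\frac14\Big(2+2\cos\frac{\pi}{d+2}\Big)\|f\|_D^2=\cos^2\Big(\frac{\pi}{2d+4}\Big)\|f\|_D^2 .
\]
Since $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$ and $\pi^2>8$, the norm of $P$ is at most $e^{-1/\kappa}$. Finally, $u_t(B_0)\le(P^t1)(B_0)$ and
\[
D(B_0)\,(P^t1)(B_0)^2\le\|P^t1\|_D^2\le e^{-2t/\kappa}\sum_{B\in\cB}D(B).\qedhere
\]
\end{proof}

Bounding a lazy non-reversible chain through its quadratic form is a standard device, see \cite{Mihail,Fill}. The geometric input is the decomposition into lines. In general position, the dependence on $n$ can be removed by passing to a random subprogram.

\begin{corollary}\label{cor:free}
Suppose that \eqref{eq:G} holds and that $w=1$ on all sloped lines. Then, for $B_0\notin\cT$ and $t\ge1$,
\begin{equation}\label{eq:nfree}
u_t(B_0)\le2(d+t^2)^{d/2}e^{-t/\kappa}.
\end{equation}
\end{corollary}

\begin{proof}
We have $D(B)\le n-d=D(B_0)$ for all $B$, so Theorem~\ref{thm:free} gives
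\begin{equation}\label{eq:nbound}
u_t(B_0)\le n^{d/2}e^{-t/\kappa}.
\end{equation}
This settles the case $n-d\le t^2$. Otherwise, keep the columns in $B_0$ and a uniformly chosen set of $t^2$ further columns, and run the free walk on this subprogram. Deleting columns changes neither the remaining reduced costs nor the map $N$.

Consider a surviving sequence $(j_1,\epsilon_1),\dots,(j_t,\epsilon_t)$ of draws in the full program. Its probability is $2^{-t}(n-d)^{-t}$. Suppose that it uses $s\le t$ distinct columns outside $B_0$. Its probability in the random subprogram is then
\[
\frac{(t^2)_s}{(n-d)_s}\,2^{-t}(t^2)^{-t}\ \ge\ \frac{(t^2)_s}{(t^2)^s}\,2^{-t}(n-d)^{-t}\ \ge\ \frac12\,2^{-t}(n-d)^{-t}.
\]
Summing over these sequences and applying \eqref{eq:nbound} to each subprogram proves the claim.
\end{proof}

For the rest of the paper we fix an integer $t_0$ with $12\kappa\le t_0\le Cd^3\log(2d)$ such that
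\begin{equation}\label{eq:t0}
2(d+t^2)^{d/2}e^{-t/\kappa}\le e^{-t/(2\kappa)}\qquad\text{for all }t\ge t_0 .
\end{equation}

\section{The number of pivots in the sign-invariant model}\label{sec:signs}

\subsection{From renewed signs to fixed signs}

The $w$-rule differs from the free walk only when it draws a column whose sign is already known. Such draws do occur in our range of $n$. Each of them raises the probability of a trajectory by a factor of at most $2$, and we show that the escape rate absorbs these factors. To control all starting bases at once, we compare many runs that share the same signs.

\begin{proposition}\label{prop:compare}
Let $t\ge12\kappa$ be an integer and let $K>0$. Suppose that
\begin{itemize}
\item[(a)] $u_t(B)\le e^{-t/(2\kappa)}$ for all $B\in\cB\setminus\cT$;
\item[(b)] $q(B,j)\le1/K$ for all $B\in\cB\setminus\cT$ and $j\notin B$;
\item[(c)] $K\ge24\kappa\max\{t,|J|+d\}$ and $K\ge1536\kappa^2\log|\cB|$.
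\end{itemize}
Then
\[
\bP[T^*>2t]\le\exp\Big(-\frac{K}{1536\kappa^2}\Big)\qquad\text{and}\qquad\bE T^*\le2t+1 .
\]
\end{proposition}

\begin{proof}
Fix a basis $B_0\notin\cT$ that is feasible with positive probability, and condition on its feasibility. This only fixes the signs of the columns in $B_0$. Let $p=p(\sigma)$ be the probability, given the signs, that the $w$-rule started at $B_0$ survives $t$ draws. Put $M=\lfloor K/(24\kappa t)\rfloor$. By (c) we have $M\ge1$, and hence
\begin{equation}\label{eq:M}
\frac{K}{48\kappa}\le Mt\le\frac{K}{24\kappa}.
\end{equation}

The moment $\bE p^M$ is the probability that $M$ runs from $B_0$, with independent draws and common signs, all survive $t$ draws. Perform these runs one after the other. If all survive, record the drawn columns and their signs as a sequence $(j_s,\epsilon_s)_{s\le Mt}$. Call the $s$-th draw \textit{old} if
\[
j_s\in J\cup B_0\cup\{j_1,\dots,j_{s-1}\},
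\]
and let $R$ be the number of old draws.

By Lemma~\ref{lem:pivot}, a record determines the visited bases, and it does so in the same way as for $M$ free walks. Let $Q$ be the product of the probabilities $q(B,j)$ along the record. For $M$ independent free walks the record has probability $Q\,2^{-Mt}$. For the $w$-rule it has probability
\[
Q\cdot\bP[\sigma_{j_s}=\epsilon_s\text{ for all }s]\le Q\,2^{-(Mt-R)},
\]
because the draws that are not old concern distinct independent signs. Summing over the records and using the Cauchy-Schwarz inequality, we get
\[
\bE p^M\le\bE_{\rm free}\big[\mathbf 1\{\text{all $M$ walks survive}\}\,2^R\big]
\le u_t(B_0)^{M/2}\,\big(\bE_{\rm free}4^R\big)^{1/2}.
\]
In the last expectation each walk is stopped after $t$ draws or on reaching $\cT\cup\{\partial\}$, and $R$ counts the old draws actually made. By (b), (c) and \eqref{eq:M}, each of these at most $Mt$ draws is old with conditional probability at most
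\[
\frac{|J|+d+Mt}{K}\le\frac1{12\kappa},
\]
given the past. Therefore $\bE_{\rm free}4^R\le(1+\frac1{4\kappa})^{Mt}\le e^{Mt/(4\kappa)}$. Together with (a) this yields
\[
\bE p^M\le e^{-Mt/(4\kappa)}e^{Mt/(8\kappa)}=e^{-Mt/(8\kappa)}.
\]
Since $t\ge12\kappa>16\kappa\log2$, Markov's inequality and \eqref{eq:M} give
\[
\bP[p>1/2]\le2^Me^{-Mt/(8\kappa)}\le e^{-Mt/(16\kappa)}\le e^{-K/(768\kappa^2)}.
\]

We now take the union bound over $B_0$, using $|\cB|\le e^{K/(1536\kappa^2)}$. Outside an event of probability at most $e^{-K/(1536\kappa^2)}$, the survival probability for $t$ draws is at most $1/2$ from every feasible basis. By the Markov property, the expected number of draws is then at most $2t$ from every feasible basis, so that $T^*\le2t$. On the exceptional event we use $T^*\le|\cB|$, which contributes at most $1$ to $\bE T^*$.
\end{proof}

\subsection{Random-Edge in general position}

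We can now prove the main result.

\begin{theorem}\label{thm:main}
Consider Random-Edge in the sign-invariant model, with arbitrary data satisfying \eqref{eq:G}. Suppose that
\[
n\ge Cd^5\log(2d)\qquad\text{and}\qquad|J|\le\frac{n}{Cd^2}.
\]
Then
\[
\bP\big[T^*>Cd^3\log(2d)\big]\le e^{-n/(Cd^4)}\qquad\text{and}\qquad\bE T^*\le Cd^3\log(2d).
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:compare} with $t=t_0$ and $K=n-d\ge n/2$. Condition (a) follows from Corollary~\ref{cor:free} and \eqref{eq:t0}, and (b) follows from \eqref{eq:G}. The first part of (c) holds because $\kappa t_0=O(d^5\log(2d))$. For the second part, $\log|\cB|\le d\log n$, so it suffices that $n/\log n$ exceeds a large constant times $d^5$. This follows from the assumption on $n$.
\end{proof}

\begin{remark}
The dual of \eqref{eq:LPsigma} has $d$ variables and $n$ inequality constraints with random directions. Theorem~\ref{thm:main} therefore also bounds the dual simplex method for such programs, when a uniformly chosen violated constraint enters the basis.
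\end{remark}

\subsection{General weights and degenerate matrices}

Without general position, or for other weights, it is enough that no single column is drawn too often.

\begin{theorem}\label{thm:weights}
Consider a $w$-rule in the sign-invariant model. Let $\Lambda\ge12$ and $K\ge1536\kappa^2\Lambda$. Suppose that $|\cB|\le e^\Lambda$, that $|J|\le K/(48\kappa)$, and that
\[
\sum_{B'\in\cB}D(B')\le e^\Lambda D(B)\qquad\text{and}\qquad\max_{j\notin B}q(B,j)\le\frac1K
\]
for all $B\in\cB\setminus\cT$. Then $\bE T^*\le2\kappa\Lambda+3$.
\end{theorem}

\begin{proof}
Put $t=\lceil\kappa\Lambda\rceil$. Theorem~\ref{thm:free} gives $u_t(B)\le e^{\Lambda/2-t/\kappa}\le e^{-t/(2\kappa)}$ for $B\notin\cT$. Moreover, $K\ge24\kappa t$ and $d\le K/(48\kappa)$. Hence Proposition~\ref{prop:compare} applies.
\end{proof}

\begin{corollary}\label{cor:degenerate}
Consider Random-Edge in the sign-invariant model. Suppose that every basis outside $\cT$ has at least $K\ge Cd^5\log n$ non-zero reduced costs, and that $|J|\le K/(48\kappa)$. Then $\bE T^*\le Cd^3\log n$.
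\end{corollary}

\begin{proof}
Here $1\le D(B)\le n$ and $|\cB|\le n^d$, so we may take $\Lambda=12+(d+1)\log n$.
\end{proof}

\section{The two-phase method for Donoho-Tanner cones}\label{sec:twophase}

In this section $\Pi_{n,d}$ denotes the total number of pivots of the two-phase method from Section~\ref{sec:DT}. Expectations are taken over the data and the draws. Each phase has at most $(2n)^d$ bases, so that always
\begin{equation}\label{eq:trivial}
\Pi_{n,d}\le2(2n)^d .
\end{equation}

\subsection{Random-Edge}

\begin{theorem}\label{thm:twophase}
Let $\phi$ be even, let $b\in\RR^d$ and $n>d$, and use Random-Edge in both phases.
\begin{itemize}
\item[(i)] If $\phi$ is non-singular and $n\ge Cd^5\log(2d)$, then $\bE\Pi_{n,d}\le Cd^3\log(2d)$.
\item[(ii)] If $\phi(H)\le1-\alpha$ for every linear hyperplane $H$ and $\alpha n\ge Cd^5\log n$, then $\bE\Pi_{n,d}\le Cd^3\log n$.
\end{itemize}
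\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:generic} and Theorem~\ref{thm:main}, applied to each phase.

For (ii), fix one of the phases and a set $B$ of $d$ indices. Condition on the columns in $B$, and suppose that they form a basis outside $\cT$. The reduced cost of a non-artificial column $j\notin B$ is then a fixed linear functional of $(X_j,c_j)$. This functional is not zero: in Phase~II the coefficient of $c_j$ is $1$, and in Phase~I we have $\pi_i=1$ for each artificial variable $y_i$ in $B$.

Hence the number of non-zero reduced costs dominates a binomial variable with parameters $n-d\ge n/2$ and $\alpha$. By Chernoff's bound it is at least $\alpha n/4$, except with probability $e^{-\alpha n/16}$. If this lower bound holds for all such $B$ in both phases, Corollary~\ref{cor:degenerate} applies with $K=\alpha n/4$. By the union bound and \eqref{eq:trivial}, the complementary event contributes at most $4(2n)^{2d}e^{-\alpha n/16}\le1$ to the expectation.
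\end{proof}

For independent uniform $\pm1$ entries, part (ii) applies with $\alpha=1/2$.

\subsection{Cunningham's rule}

We inspect the columns in the cyclic order $1,\dots,n$, followed in Phase~I by the artificial ones. Phase~II continues the scan where Phase~I ended. This rule is deterministic, and we shall see that it usually finishes during its first pass.

\begin{lemma}\label{lem:fresh}
Let $\phi$ be even and non-singular, and suppose that an infinite sequence of independent columns is inspected in order, each column once. Start either Phase~I at the artificial basis, or Phase~II at a feasible basis of earlier columns. Then, conditionally on the past, the probability of surviving the next $t\ge t_0$ inspections is almost surely at most $e^{-t/(2\kappa)}$.
\end{lemma}

\begin{proof}
Let $B_0$ be the starting basis and let $v$ be the probability in question. Add $t^2$ independent columns with distribution $\phi$ to those of $B_0$. By the proof of Lemma~\ref{lem:generic}, the resulting program satisfies \eqref{eq:G} almost surely. Run the free walk on it, with $w=1$ on the sloped lines.

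Fix a sequence of $t$ distinct added columns. Multiplied by the signs drawn by the walk, these columns are again independent with distribution $\phi$. Thus the probability that the walk draws exactly this sequence and survives is $(t^2)^{-t}v$. There are $(t^2)_t\ge(t^2)^t/2$ such sequences. By \eqref{eq:nbound} we get $v\le2(d+t^2)^{d/2}e^{-t/\kappa}$, and \eqref{eq:t0} completes the proof.
\end{proof}

\begin{theorem}\label{thm:cunningham}
Let $\phi$ be even and non-singular, let $b\in\RR^d$, and use Cunningham's rule. If $n\ge Cd^3\log(2d)$, then $\bE\Pi_{n,d}\le Cd^3\log(2d)$.
\end{theorem}

\begin{proof}
Extend the columns to an infinite sequence. Let $\tau_1$ and $\tau_2$ be the numbers of inspections in the two phases when each column is inspected once. Since $\tau_1$ is a stopping time, Lemma~\ref{lem:fresh} gives $\bP[\tau_i>t]\le e^{-t/(2\kappa)}$ for $t\ge t_0$ and $i=1,2$. In particular, $\bE\tau_i\le t_0+2\kappa+1$.

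If $\tau_1+\tau_2\le n$, this process coincides with Cunningham's rule on the first $n$ columns. Using \eqref{eq:trivial} otherwise, we obtain
\[
\bE\Pi_{n,d}\le2(t_0+2\kappa+1)+4(2n)^d\exp\Big(-\frac{\lfloor n/2\rfloor}{2\kappa}\Big).
\]
The last term is at most $1$ by the assumption on $n$.
\end{proof}

\subsection{The randomized Dantzig rule}

This rule is sensitive to the scaling of the columns, so we restrict ourselves to Gaussian data.

\begin{theorem}\label{thm:dantzig}
Let $\phi$ be the standard Gaussian distribution on $\RR^{d+1}$, let $b\in\RR^d$, and use the randomized Dantzig rule in both phases. If $n\ge Cd^6\log^2(2d)$, then $\bE\Pi_{n,d}\le Cd^3\log n$.
\end{theorem}

\begin{proof}
Write $g_j=(X_j,c_j)$, and put $L=C_1d\log n$ for a large absolute constant $C_1$. We claim that the following statements hold together with probability at least $1-(2n)^{-d}$:
\begin{itemize}
\item[(1)] $\sum_j\langle z,g_j\rangle^2\ge n\|z\|^2/4$ for all $z\in\RR^{d+1}$;
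\item[(2)] $\|g_j\|^2\le L$ for all $j$;
\item[(3)] all square minors of the matrix $(X_1,\dots,X_n)$ have absolute value at least $e^{-L}$.
\end{itemize}
The least singular value of $(g_1,\dots,g_n)$ is below $\sqrt n-\sqrt{d+1}-s$ with probability at most $e^{-s^2/2}$, see \cite[Theorem~II.13]{DS}. Taking $s=\sqrt n/4$ gives (1). Statement (2) follows from the Gaussian tail bound for the norm.

For (3), the absolute value of a Gaussian $k\times k$ determinant is distributed as a product of independent $\chi$-variables with $1,\dots,k$ degrees of freedom. We have $\bE\chi_i^{-1/2}<\infty$ for all $i$, and $\bE\chi_i^{-1/2}\le(\bE\chi_i^{-2})^{1/4}\le1$ for $i\ge3$. Hence each of the at most $(2n)^d$ minors violates (3) with probability $O(e^{-L/2})$. This proves the claim.

By \eqref{eq:trivial}, the event that one of (1)--(3) fails contributes at most $2$ to the expectation. The three statements do not involve the signs of the columns, so we may condition on data satisfying them.

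Let $B\notin\cT$ be a basis in either phase. The non-artificial reduced costs are $\langle z,g_j\rangle$, where $z=(-\pi,0)$ in Phase~I and $z=(-\pi,1)$ in Phase~II. In both cases $\|z\|\ge1$. The artificial reduced costs $1-\pi_i$ have absolute value at most $2\|z\|$. Therefore
\[
\max_j|r_j(B)|\le\sqrt L\,\|z\|,\qquad
\sum_j|r_j(B)|\ge\frac{\sum_jr_j(B)^2}{\max_j|r_j(B)|}\ge\frac{n\|z\|}{4\sqrt L}\ge1 .
\]
It follows that $q(B,j)\le4L/n$. Moreover, $|\det A_B|$ is either $1$ or the absolute value of a minor as in (3), so
\[
D(B)=|\det A_B|\sum_j|r_j(B)|\ge e^{-L}.
\]
By Hadamard's inequality, every line has weight at most $L^{(d+1)/2}$. We can thus take $K=n/(4L)$ and $\Lambda=O(d\log n)$ in Theorem~\ref{thm:weights}. Its assumptions hold as soon as $n/\log^2n$ exceeds a large constant times $d^6$, which completes the proof.
\end{proof}

\section{An exact formula and a lower bound}\label{sec:exact}

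\subsection{The mean length of a complete passage}

Haimovich \cite{Haimovich} and Adler \cite{Adler} showed that under random signs a complete parametric path has linear mean length. There is an exact counterpart for our walk. It concerns an infinite supply of columns, in which the first improving column is also a random improving column.

\begin{proposition}\label{prop:exact}
Let $\phi$ be even and non-singular and let $b\ne0$. In an infinite sequence of independent columns, consider the line formed by the first $d+1$ columns. Start at its basis of highest objective value, choosing the signs of these $d$ columns so that the basis is feasible. Inspect the columns $d+2,d+3,\dots$ in order, and pivot whenever a column is improving. Then the expected number of pivots is exactly $d+1$.
\end{proposition}

\begin{proof}
Regard a basis as an unordered $d$-tuple of columns, each taken up to sign. Almost surely, exactly one of the two signs makes a new column improving. As $\phi$ is even, the next entering column therefore has distribution $\phi$ up to sign, whatever the current basis is. By Lemma~\ref{lem:pivot}, the successive bases form a Markov chain, killed at $\partial$. Denote its sub-Markov kernel by $S$.

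Let $\mu$ be the law of $d$ independent columns. Let $\mu_k$ be the law of the $k$-th highest basis on the line formed by $d+1$ independent columns. By exchangeability, omitting the last of these columns selects a uniformly distributed basis of the line. Letting that column enter moves this basis one place down. Hence
\[
\mu=\frac1{d+1}\sum_{k=1}^{d+1}\mu_k,\qquad\mu S=\frac1{d+1}\sum_{k=2}^{d+1}\mu_k .
\]
Thus $\mu_1=(d+1)(\mu-\mu S)$, and telescoping gives
\[
\sum_{s=0}^{t-1}\mu_1S^s=(d+1)(\mu-\mu S^t).
\]
By Lemma~\ref{lem:fresh}, the total mass of $\mu S^t$ tends to $0$. The total mass of the left-hand side tends to the expected number of visited bases. Each visited basis is left by exactly one pivot, so the claim follows.
\end{proof}

\subsection{A quadratic lower bound}

From an unfavourable start, linearly many pivots are not enough. On the moment curve the simplex method turns out to perform patience sorting, and we use the classical first-moment bound for increasing subsequences, see \cite{Hammersley,AD}.

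\begin{theorem}\label{thm:lower}
For all sufficiently large $d$ and all $n\ge d^4$, there is an instance of the sign-invariant model with $\cT=\varnothing$ and $|J|=d$ that satisfies \eqref{eq:G} and on which Random-Edge has $\bE T^*\ge d^2/300$.
\end{theorem}

\begin{proof}
Take $a_j=(1,j,\dots,j^{d-1})$, $c_j=j^d$ and $b=e_d$. Every set $B$ of $d$ indices is a basis, and the formula for divided differences gives
\[
x_i^B=\prod_{l\in B\setminus\{i\}}\frac1{i-l}\quad(i\in B),\qquad\langle c,x^B\rangle=\sum_{i\in B}i .
\]
So $b$ is non-degenerate and \eqref{eq:G} holds. An entering index $j$ replaces the smallest element of $B$ that exceeds $j$. If there is no such element, then $N(B,j)=\partial$.

Let $J=B_0=\{n-d+1,\dots,n\}$, with the signs that make $B_0$ feasible, and start at $B_0$. Put $t=\lfloor d^2/30\rfloor$ and define old draws as in the proof of Proposition~\ref{prop:compare}. The probability of an old draw among the first $t$ is at most $t(t+d)/(n-d)\le1/4$.

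Suppose that no old draw has occurred. An index that enters at the $k$-th position of the sorted basis is then the last term of an increasing subsequence of length $k$ of the drawn indices. This follows by induction, because the element at position $k-1$ is smaller and so has entered earlier. In the same way, reaching $\partial$ requires an increasing subsequence of length $d+1$.

A given sequence of $s$ distinct indices outside $B_0$ is drawn with probability at most $(n-d)^{-s}\le1/(n-d)_s$. Hence the probability of reaching $\partial$ within $t$ draws, without an old draw, is at most the probability that a uniform permutation of length $t$ has an increasing subsequence of length $d+1$. This is at most
\[
\binom t{d+1}\frac1{(d+1)!}\le\Big(\frac{e^2t}{(d+1)^2}\Big)^{d+1}\le4^{-(d+1)} .
\]

Finally, a draw that is not old is improving with conditional probability $1/2$. The probability of $t$ such draws with fewer than $t/4$ pivots is at most $e^{-t/8}$. For large $d$, the run therefore makes at least $t/4$ pivots with probability at least $1/2$. Thus $\bE T^*\ge t/8\ge d^2/300$.
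\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:lower} leave a gap of order $d\log d$. We do not know whether the quadratic lower bound is the true order.
\end{remark}

\end{document}
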